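\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{\Large Leptogenesis with a TeV-Scale Fermion Triplet in Adjoint $SU(5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\small\noindent
We show that thermal leptogenesis in Renormalizable Adjoint $SU(5)$ does not require a heavy fermion triplet $\rho_3$.
The coloured seesaw loop gives the singlet $\rho_0$ a two-loop $CP$ asymmetry, which we obtain in closed form and which stays finite as $M_{\rho_3}\to0$.
If $\rho_3$ decouples from one lepton flavour, the observed baryon asymmetry is reproduced for $1~\text{TeV}\lesssim M_{\rho_3}\lesssim10^8$~GeV and for both neutrino mass hierarchies.
Earlier analyses of this theory required $M_{\rho_3}\gtrsim10^{11}$~GeV.
No new fields or mass degeneracies are needed, the gauge couplings unify at $10^{16}$~GeV, and the flavour composition of the triplet decays is predicted.
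\end{abstract}

\section{Introduction}

Neutrino masses and the baryon asymmetry of the Universe (BAU) both call for new physics, and leptogenesis (LG)~\cite{FY} traces them to a common origin.
In a grand unified theory the fields responsible are constrained further by coupling unification and by proton decay.

The minimal $SU(5)$ model~\cite{GG} gives neither unification nor neutrino masses.
One fermionic ${\bf24}$ cures both defects~\cite{BS}, and a scalar ${\bf45}_H$ makes the charged fermion masses realistic at the renormalizable level~\cite{FP}.
In the resulting Adjoint $SU(5)$ theory the ${\bf24}$ contains a singlet $\rho_0$, a weak triplet $\rho_3$ and a colour octet $\rho_8$.
Unification makes $\rho_3$ the lightest of them, and it allows $\rho_3$ to be within reach of colliders~\cite{FIR}.
Previous work found that LG excludes this last possibility:
\begin{itemize}
\item Blanchet and Fileviez P\'erez~\cite{BFP} studied $\rho_3$ decays and obtained $M_{\rho_3}\gtrsim10^{11}$~GeV, with only a narrow window for the inverted hierarchy. They discarded $\rho_0$ decays, whose one-loop asymmetry is suppressed by $M_{\rho_3}/M_{\rho_0}$.
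\item Kannike and Zhuridov~\cite{KZ} added the coloured seesaw~\cite{coloured} to the neutrino mass matrix. This enlarges the allowed region, notably for the inverted hierarchy, but the triplet remains above $10^{11}$~GeV. Related loop effects were considered in~\cite{freed}.
\item Resonant enhancement does not help, because a singlet and a triplet do not mix before electroweak symmetry breaking~\cite{Hambye}.
\end{itemize}
Other models allow lighter triplets by means of a second light Higgs doublet ($10^6$~GeV~\cite{VG}), a modified expansion history ($200$~TeV~\cite{AM}), or additional triplets~\cite{Strumia,AKN}.

In this paper we lower the allowed triplet mass in Adjoint $SU(5)$ by eight orders of magnitude, keeping the field content and the standard cosmology.
The octet loop contributes to $\Delta L=2$ scattering as well as to the neutrino masses.
It therefore induces a $CP$ asymmetry in $\rho_0$ decays, which was not included in~\cite{BFP,KZ}.
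This asymmetry needs only one direction in flavour space and does not involve $\rho_3$.

Several ingredients are borrowed.
The link between a decay asymmetry and the dimension-five operator generated by heavier fields is known from~\cite{AK}, and scalar quartic couplings enter two-loop asymmetries in~\cite{KS}.
The survival of an asymmetry in a flavour to which a lighter fermion does not couple was pointed out in~\cite{Vives} and studied for TeV-scale triplets in~\cite{BCM,AKN}.
What is new here is the source of the asymmetry, its calculation, and the demonstration that it suffices in the unified theory.

Section~\ref{sec:mass} gives the couplings and the octet loop.
In section~\ref{sec:exp} we express the Yukawa couplings through the neutrino data.
Section~\ref{sec:LG} contains the $CP$ asymmetry and the Boltzmann equations.
We bound the resulting BAU and check unification in section~\ref{sec:num}, and conclude in section~\ref{sec:sum}.

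\section{Generation of neutrino masses}\label{sec:mass}

We write $M_i\equiv M_{\rho_i}$, and $M_S$ for the mass of the scalar $S_8\sim(8,2,1/2)$ in ${\bf45}_H$.
The masses of $\rho_0$, $\rho_3$, $\rho_8$ and $\rho_{(3,2)}$ are $|M-\Lambda|$, $|M-3\Lambda|$, $|M+2\Lambda|$ and $|M-\Lambda/2|$, where $M$ is the invariant mass and $\Lambda\propto\langle{\bf24}_H\rangle$~\cite{FIR}.
For a light triplet this gives
\begin{equation}\label{eq:masses}
 M_8=\tfrac52M_0,\qquad M_{(3,2)}=\tfrac54M_0 .
\end{equation}
In terms of canonically normalized two-component fields, the interactions we need are
\begin{align}\label{eq:L}
 -\mathcal L={}&h_{\alpha0}\,\rho_0(\ell_\alpha H)+h_{\alpha3}\,\rho_3^I(\ell_\alpha\sigma^IH)+h_{\alpha8}\,\rho_8^A(\ell_\alpha S_8^A)\nonumber\\
 &+\tfrac12\sum_iM_i\,\rho_i\rho_i+\tfrac12\lambda_S\,(S_8^{A\dagger}H)(S_8^{A\dagger}H)+{\rm H.c.}
\end{align}
The light doublet $H$ has VEV $v_0=174$~GeV and contains a fraction $\sin\theta$ of the doublet in ${\bf45}_H$. The orthogonal doublet is superheavy.
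We show in Appendix~\ref{app:couplings} that $\lambda_S$ is a free complex parameter, and that $SU(5)$ imposes one relation on the three flavour vectors,
\begin{equation}\label{eq:h8}
 h_8=a\left(h_0-\sqrt{3/5}\;h_3\right),\qquad |a|^2=\frac{5}{8\sin^2\theta}.
\end{equation}

Let $\frac12C_{\alpha\beta}(\ell_\alpha H)(\ell_\beta H)$ be the effective $\Delta L=2$ interaction.
At low energy, $\rho_0$ exchange gives $C=h_0h_0^T/M_0$.
In the octet loop, a $\rho_8$ line joins the two leptons, and the two $S_8$ lines it emits meet at the $\lambda_S$ vertex.
Both ends of the fermion line have the same chirality, so its numerator is $M_8$ and the loop is a scalar triangle.
For on-shell leptons exchanging momentum squared $t$, and with a colour factor of 8,
\begin{align}
 C^{\rm loop}(t)&=-\frac{8\lambda_S}{16\pi^2}\,\frac{h_8h_8^T}{M_8}\,\mathcal F(t),\label{eq:Cloop}\\
 \mathcal F(t)&=\int_0^1\!dx_1\int_0^{1-x_1}\!\!dx_2\,\frac{M_8^2}{(1-x_1-x_2)M_8^2+(x_1+x_2)M_S^2-x_1x_2t}.\label{eq:Ft}
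\end{align}
For $M_S\ll M_8$ one has $\mathcal F(0)=\ln(M_8^2/M_S^2)-1$, the familiar radiative seesaw function~\cite{coloured}.

The neutrino masses fix $h_3h_3^T/M_3$ and $h_0h_0^T/M_0$ to be of comparable size, so $|h_3|/|h_0|\sim\sqrt{M_3/M_0}$.
In the range considered below this ratio is at most a few per cent, and it is about $5\times10^{-5}$ for a TeV triplet.
We therefore set $h_8=ah_0$.
Then Eqs.~\eqref{eq:masses} and \eqref{eq:Cloop} give
\begin{equation}\label{eq:zeta}
 C^{\rm loop}(t)=\zeta\,\mathcal F(t)\,\frac{h_0h_0^T}{M_0},\qquad \zeta\equiv-\frac{\lambda_Sa^2}{5\pi^2}.
\end{equation}
The phase of $\zeta$ is invariant under field rephasings. The neutrino mass matrix is
\begin{equation}\label{eq:Mnu}
 M^\nu=v_0^2\left[\frac{h_3h_3^T}{M_3}+(R+\zeta F)\,\frac{h_0h_0^T}{M_0}\right],
\end{equation}
with $R=1$ and $F=\mathcal F(0)$ at one loop. For example, $F\simeq40$ for $M_S=10^4$~GeV and $M_8=10^{13}$~GeV.

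We define $h_0$, $a$ and $\lambda_S$ at the scale $M_0$.
Running to low energy preserves the form of Eq.~\eqref{eq:Mnu}, up to negligible charged-lepton Yukawa effects, but it changes $R$ and $F$.
The change depends on scalar quartic couplings that the theory does not fix, and we do not compute it.
Instead we establish our result uniformly for
\begin{equation}\label{eq:range}
 0<R\le2,\qquad 20\le F\le300 .
\end{equation}
We take $\lambda_S$ to be the only sizable coupling that breaks the phase symmetry of $S_8$ below $M_8$, so that $R$ and $F$ are real.

\section{Neutrino masses from experiment}\label{sec:exp}

The matrix~\eqref{eq:Mnu} has rank two. We use
\begin{itemize}
\item Normal hierarchy (NH): $(m_1,m_2,m_3)=(0,\,8.7,\,50)$~meV;
\item Inverted hierarchy (IH): $(m_1,m_2,m_3)=(49.2,\,50,\,0)$~meV;
\end{itemize}
with $s_{12}^2=0.31$, $s_{13}^2=0.022$ and $s_{23}^2=0.5$ in the PMNS matrix $U$.
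We denote the massless state by $k$ and the two nonzero masses by $m_a$ and $m_b$.

Write Eq.~\eqref{eq:Mnu} as $M^\nu=ff^T+gg^T$, with $f\propto h_3$ and $g\propto h_0$.
Suppose that the triplet decouples from one flavour $\alpha$,
\begin{equation}\label{eq:zero}
 h_{\alpha3}=0 .
\end{equation}
Then $M^\nu_{\beta\alpha}=g_\beta g_\alpha$, so that
\begin{equation}\label{eq:fg}
 g_\beta=\frac{M^\nu_{\beta\alpha}}{\sqrt{M^\nu_{\alpha\alpha}}},\qquad
 f_\beta f_\gamma=M^\nu_{\beta\gamma}-\frac{M^\nu_{\beta\alpha}M^\nu_{\alpha\gamma}}{M^\nu_{\alpha\alpha}} .
\end{equation}
Conversely, let $M^\nu$ be any symmetric matrix of rank two with $M^\nu_{\alpha\alpha}\neq0$.
The last expression is its Schur complement, which is symmetric, has rank one and has a vanishing row $\alpha$.
It therefore defines a vector $f$ with $f_\alpha=0$.
So Eq.~\eqref{eq:zero} can be imposed whenever $M^\nu_{\alpha\alpha}\ne0$, and it determines both Yukawa vectors.

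Let $P=h_0h_0^\dagger/h_0^\dagger h_0$ be the projector on the direction of $h_0$, with diagonal entries $P_\beta$. From Eq.~\eqref{eq:fg},
\begin{equation}\label{eq:meff}
 m_{\rm eff}\equiv|R+\zeta F|\,\frac{v_0^2\,h_0^\dagger h_0}{M_0}=\frac{\sum_im_i^2|U_{\alpha i}|^2}{|M^\nu_{\alpha\alpha}|},\qquad
 P_\alpha\,m_{\rm eff}=|M^\nu_{\alpha\alpha}| .
\end{equation}
We choose $\alpha=\tau$ for NH and $\alpha=e$ for IH.
As the Dirac and Majorana phases vary over their full ranges,
\begin{equation}\label{eq:lowranges}
\begin{aligned}
 \text{NH}:&\quad 20~\text{meV}<|M^\nu_{\tau\tau}|<29~\text{meV},&\quad 44~\text{meV}&<m_{\rm eff}<61~\text{meV},\\
 \text{IH}:&\quad 18~\text{meV}<|M^\nu_{ee}|<49~\text{meV},&\quad 49~\text{meV}&<m_{\rm eff}<134~\text{meV}.
\end{aligned}
\end{equation}
Two points will be of particular use. Both have $m_{\rm eff}\simeq50$~meV.
\begin{itemize}
\item Point N (NH) has $P_\tau=1/2$ and $|M^\nu_{\tau\tau}|\simeq25$~meV. A suitable Majorana phase realizes it for any Dirac phase $\delta$.
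\item Point I (IH) has $M^\nu_{e\tau}=0$, hence $P_\tau=0$ and $|M^\nu_{ee}|\simeq48$~meV. This is the texture of~\cite{HIY}, which requires $\delta\simeq\pm\pi/2$.
\end{itemize}

The triplet couplings follow in the same way.
The normalized vector $f\times g$ spans the kernel of $M^\nu$, and $|f\times g|=\sqrt{m_am_b}$.
Using $f_\alpha=0$, and calling the other two flavours $\beta$ and $\gamma$, we find
\begin{equation}\label{eq:triplet}
 \frac{|h_{\beta3}|^2}{|h_{\gamma3}|^2}=\frac{|U_{\gamma k}|^2}{|U_{\beta k}|^2},\qquad
 \tilde m_3\equiv\frac{v_0^2\,h_3^\dagger h_3}{M_3}=\frac{m_am_b\,(1-|U_{\alpha k}|^2)}{|M^\nu_{\alpha\alpha}|}.
\end{equation}

\section{Leptogenesis}\label{sec:LG}
\subsection{$CP$ asymmetry}

Let
\begin{equation}
 \epsilon=\frac{\Gamma(\rho_0\to\ell H)-\Gamma(\rho_0\to\bar\ell\bar H)}{\Gamma(\rho_0\to\ell H)+\Gamma(\rho_0\to\bar\ell\bar H)} .
\end{equation}
Since $h_8\propto h_0$, only the lepton along $h_0$ takes part. We choose its phase so that its coupling to $\rho_0$ is real.

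The leading asymmetry comes from the two-loop graph in which $\rho_0\to\bar\ell\bar H$ is followed by $\bar\ell\bar H\to\ell H$ through the loop~\eqref{eq:Cloop}.
Only the $\bar\ell\bar H$ cut of this graph is open.
Any other cut needs an on-shell $\rho_8$, or the on-shell emission of two $S_8$ by a lepton or a Higgs boson.
These are forbidden for $M_8>M_0$ and $M_S>0$.

The decay products have total angular momentum $1/2$ and weak isospin zero.
Write the $S$ matrix in this channel as $1+2{\rm i}\mathcal T$, where $\mathcal T$ is Hermitian at the order considered.
By unitarity the two decay amplitudes are proportional to $1+{\rm i}\mathcal T_{+-}$ and $1+{\rm i}\mathcal T_{+-}^*$, where $\mathcal T_{+-}$ is the element for $\bar\ell\bar H\to\ell H$.
Hence $|\epsilon|=2|{\rm Im}\,\mathcal T_{+-}|$.

The two Higgs legs of the loop meet at a point.
The amplitude therefore has the isospin structure $\varepsilon_{ik}\varepsilon_{jl}+\varepsilon_{il}\varepsilon_{jk}$ of the local operator, which equals $2+1=3$ in the isosinglet channel.
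The lepton spinors supply a factor $\sqrt{-t}$.
With $y=\sin^2(\vartheta/2)=-t/M_0^2$, where $\vartheta$ is the scattering angle, the Wigner function for the helicity flip has modulus $\sqrt y$. Up to a sign,
\begin{equation}\label{eq:T}
 \mathcal T_{+-}=\frac1{32\pi}\int_{-1}^1d\cos\vartheta\,\sqrt y\;3\sqrt{-t}\;C(t)=\frac{3M_0}{32\pi}\int_0^12y\,dy\;C(-yM_0^2).
\end{equation}
As a check, a constant $C$ gives $|\epsilon|=3M_0|{\rm Im}\,C|/16\pi$, the standard result for hierarchical masses~\cite{CRV,AK}.

Tree-level $\rho_0$ exchange is real in our basis and does not contribute, and $\rho_3$ exchange vanishes as $M_3\to0$.
For the octet loop we may set $M_S=0$ in Eq.~\eqref{eq:Ft}, because $M_S\ll M_0$ and the singularity at $t=0$ is only logarithmic.
The $x_2$ integral is then elementary:
\begin{equation}
 \mathcal F(-wM_8^2)=\int_0^1dx\,\frac{-\ln(wx)}{1-wx}=\frac{{\rm Li}_2(w)+\ln w\,\ln(1-w)}{w}.
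\end{equation}
We put $r=M_0^2/M_8^2$ and exchange the order of the two remaining integrations. This gives
\begin{align}
 G(r)&\equiv\int_0^12y\,dy\,\mathcal F(-yM_0^2)=2\int_0^1dx\,(1-x)\,\frac{-\ln(rx)}{1-rx}\nonumber\\
 &=\frac2r\left\{1-\ln r-\frac{1-r}{r}\Big[{\rm Li}_2(r)+\ln r\,\ln(1-r)\Big]\right\}.\label{eq:G}
\end{align}
Eq.~\eqref{eq:masses} fixes $r=4/25$, so $G=3.486$.
Combining Eqs.~\eqref{eq:zeta}, \eqref{eq:T} and \eqref{eq:meff}, we obtain
\begin{equation}\label{eq:eps}
 |\epsilon|=\frac{3G}{16\pi}\,h_0^\dagger h_0\,|{\rm Im}\,\zeta|,\qquad
 P_\alpha|\epsilon|=\frac{3G}{16\pi}\,\frac{M_0|M^\nu_{\alpha\alpha}|}{v_0^2}\,\frac{|{\rm Im}\,\zeta|}{|R+\zeta F|}.
\end{equation}
The sign of $\epsilon$ is reversed by $\zeta\to\zeta^*$, so we work with moduli.

The asymmetry~\eqref{eq:eps} is independent of $M_3$.
It is also free of the factor $m_b-m_a$ that suppresses the unflavoured triplet asymmetry for IH~\cite{BFP}.

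\subsection{Boltzmann equations}

We first work in the unflavoured regime, as in~\cite{KZ}.
With $z=M_0/T$ and the normalization of~\cite{BDP}, the $\rho_0$ abundance $N$ and the magnitude $u$ of the $B-L$ asymmetry obey
\begin{equation}\label{eq:BE}
 N'=-D\,(N-N_{\rm eq}),\qquad u'=-|\epsilon|\,N'-Wu .
\end{equation}
Here $N_{\rm eq}=\frac12z^2\mathcal K_2(z)$ and $D=Kz\,\mathcal K_1(z)/\mathcal K_2(z)$, where $\mathcal K_n$ are modified Bessel functions. The decay parameter is
\begin{equation}
 K=\frac{v_0^2\,h_0^\dagger h_0}{M_0\,m_*},\qquad m_*=1.29~\text{meV}.
\end{equation}
This value of $m_*$ corresponds to $g_*=155$, which counts the Standard Model, $S_8$, $\rho_3$, and the scalars $\Sigma_3$ and $\Sigma_8$ from ${\bf24}_H$.

The octets that provide the asymmetry also wash it out, and this must be included. We have $W=W_0+W_8+W_2$, with
\begin{align}
 W_0&=\tfrac14K\,z^3\mathcal K_1(z),\\
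 W_8&=8\cdot\tfrac14K_8\cdot\tfrac52\left(\tfrac52z\right)^3\mathcal K_1\!\left(\tfrac52z\right),\qquad K_8=\tfrac25|a|^2K,\\
 W_2&=\frac{6K\,h_0^\dagger h_0}{\pi^2z^2}\left(1+\frac{32}{25}|a|^4\right).\label{eq:W2}
\end{align}
The first term describes inverse decays of $\rho_0$, and the second those of the eight components of $\rho_8$.
The third describes off-shell $\Delta L=2$ scattering.
An operator with coefficient $C$ erases lepton number at the rate $3T^3\,{\rm Tr}(C^\dagger C)/4\pi^3$~\cite{BDP}.
In Eq.~\eqref{eq:W2} we apply this once to $C=h_0h_0^T/M_0$, and eight times to the operator $(\ell S_8^A)^2$, whose coefficient is $h_8h_8^T/M_8$.

We neglect the following effects.
\begin{itemize}
\item The source from $\rho_8$ decays. For $z\ge5$ the abundance of $\rho_8$ is below $2\%$ of that of $\rho_0$, and its $CP$ asymmetry lacks the factor $|a|^2$ in Eq.~\eqref{eq:zeta}.
\item The decay $\rho_0\to\rho_3\Sigma_3$, whose coupling is of order $M_0/M_{\rm GUT}\ll|h_0|$.
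\item Higgs-mediated scatterings, thermal corrections and high-temperature spectator effects, including those of $\rho_{(3,2)}$. We test the sensitivity to such rate corrections in section~\ref{sec:num}.
\end{itemize}

Define $E(z)=\exp(-\int_z^\infty W)$, which increases to 1.
We start at some $z_i\le1$ with $u=0$ and any $N(z_i)\geq0$.
Solving Eq.~\eqref{eq:BE} and integrating by parts gives $u(\infty)=|\epsilon|\kappa$, with
\begin{equation}\label{eq:kappa0}
 \kappa=-\int_{z_i}^\infty N'E\,dz=N(z_i)E(z_i)+\int_{z_i}^\infty N\,dE\ \ge\ \int_3^\infty N\,dE .
\end{equation}
For $K\ge5$ we have $D\ge1.85$ at $z\ge1$.
The difference $n=N-N_{\rm eq}$ obeys $n'=-Dn-N_{\rm eq}'$ with $n(1)\ge-1$, so
\begin{equation}
 n(3)\ \ge\ e^{-\int_2^3D}\left[N_{\rm eq}(2)-N_{\rm eq}(3)-e^{-1.85}\right]>0 .
\end{equation}
Since $N'_{\rm eq}<0$, $n$ stays positive afterwards.
We may thus replace $N$ by $N_{\rm eq}$ in Eq.~\eqref{eq:kappa0}.
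For any initial abundance,
\begin{equation}\label{eq:kappa}
 \kappa\ \ge\ \int_3^\infty(-N'_{\rm eq})\,\big[E(z)-E(3)\big]\,dz .
\end{equation}

\subsection{Flavour effects}\label{sec:flav}

The asymmetry is produced along $h_0$, so the charge $\Delta_\alpha=B/3-L_\alpha$ has magnitude $P_\alpha u$.
Since $M_0/6$ is near $10^{12}$~GeV, the $\tau$ Yukawa coupling may partly decohere this direction during LG.
We now show that at points N and I this does not reduce $\Delta_\alpha$.

All source and washout terms involve only $P$. The density matrix equation (cf.~\cite{BDJM}) therefore has the form
\begin{equation}
 \Delta'=sP-\tfrac12w_1\{P,\Delta\}-w_2P\,{\rm Tr}(P\Delta)-\Gamma_\tau[\Pi,[\Pi,\Delta]],
\end{equation}
where $s=-|\epsilon|N'$, $w_1+w_2=W$, $\Pi$ projects on the $\tau$ flavour, and $\Gamma_\tau(z)\ge0$ is arbitrary.

At point I we have $\Pi P=0$, so the last term never acts.
At point N we use the basis formed by $\tau$ and the remaining component of $h_0$. By symmetry,
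$\Delta=\frac12\left(\begin{smallmatrix}x&x-d\\x-d&x\end{smallmatrix}\right)$, and
\begin{equation}
 x'=s-Wx+\tfrac12Wd,\qquad d'=\Gamma_\tau(x-d).
\end{equation}
If $\rho_0$ starts from equilibrium, then $s\ge0$.
The off-diagonal coefficients of this system are non-negative, so $x$ and $d$ remain non-negative.
Hence $x'\ge s-Wx$, and comparison with Eq.~\eqref{eq:BE} gives $x\ge u$, that is, $\Delta_{\tau\tau}\ge P_\tau u$.

At $T\sim M_3$, inverse decays of the triplet bring the other two lepton flavours to chemical equilibrium.
By Eq.~\eqref{eq:zero} they conserve $\Delta_\alpha$ exactly.
For a TeV triplet the equilibrium conditions then give $B-L=\frac{237}{277}\Delta_\alpha$ (Appendix~\ref{app:chem}).
Including the photon dilution and the sphaleron factor $12/37$~\cite{HT}, the baryon-to-photon ratio is
\begin{equation}\label{eq:eta}
 |\eta_B|=\frac34\cdot\frac{43/11}{155}\cdot\frac{12}{37}\cdot\frac{237}{277}\,P_\alpha|\epsilon|\kappa=5.25\times10^{-3}\,P_\alpha|\epsilon|\kappa .
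\end{equation}

\section{Numerical Results}\label{sec:num}

All numbers in this section follow from the closed formulae above and from tabulated Bessel functions.
For $R$ and $F$ in the range~\eqref{eq:range} we choose
\begin{equation}\label{eq:family}
 K=5,\qquad M_0=F\times10^{11}~\text{GeV},\qquad |a|^2=\frac{170}{\sqrt F},\qquad {\rm Re}\,\zeta=0 .
\end{equation}
The neutrino data then fix $|\zeta|$ through $|R+\zeta F|=m_{\rm eff}/Km_*$. The couplings are
\begin{equation}
 h_0^\dagger h_0=2.13\times10^{-5}F,\qquad h_8^\dagger h_8<0.07,\qquad |\lambda_S|<\frac{2.3}{\sqrt F}\,\frac{m_{\rm eff}}{50~\text{meV}},
\end{equation}
and $0.12<\sin\theta<0.26$.
By Eq.~\eqref{eq:lowranges}, $|R+\zeta F|>6.8$. Since $R\le2$, this implies $F|\zeta|>0.95\,|R+\zeta F|$, and Eq.~\eqref{eq:eps} yields
\begin{equation}\label{eq:epsnum}
 P_\alpha|\epsilon|>6.5\times10^{-4}\;|M^\nu_{\alpha\alpha}|/\text{eV}.
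\end{equation}

We next bound the washout.
The choice~\eqref{eq:family} gives $39<2K_8<153$ and $2.3<z^2W_2<2.5$.
Let $J(x)=\int_x^\infty q^3\mathcal K_1(q)\,dq$.
Integration by parts gives $J=x^3\mathcal K_2+\int_x^\infty q^2\mathcal K_2\,dq$.
The last integral is at most $x^{-1}\int_x^\infty q^3\mathcal K_2\,dq=x^2\mathcal K_3$, so
\begin{equation}
 x^3\mathcal K_2(x)\le J(x)\le\bar J(x)\equiv x^3\mathcal K_2(x)+x^2\mathcal K_3(x).
\end{equation}
The lower bound gives $E(3)<10^{-3}$. The upper bound gives
\begin{equation}
 -\ln E(z)\le\tfrac54\bar J(z)+153\,\bar J\!\left(\tfrac52z\right)+\frac{2.5}{z},
\end{equation}
which is evaluated in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccc}
 $z$ & 5 & 6 & 7 & 8\\\hline
 $N_{\rm eq}(z)$ & 0.0664 & 0.0305 & 0.0136 & 0.0059\\
 $\bar J(z)\le$ & 0.872 & 0.455 & 0.229 & 0.111\\
 $153\,\bar J(5z/2)\le$ & 0.51 & 0.063 & 0.008 & 0.001\\
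 $-\ln E(z)\le$ & 2.10 & 1.05 & 0.66 & 0.46\\
 $E(z)\ge$ & 0.122 & 0.349 & 0.516 & 0.631
\end{tabular}
\caption{Bounds on the washout, valid for the whole family~\eqref{eq:family}.}\label{tab}
\end{table}

In Eq.~\eqref{eq:kappa} we drop the interval $3<z<5$.
On each of the intervals $[5,6]$, $[6,7]$, $[7,8]$ and $[8,\infty)$ we replace $E$ by its value at the left end. Then
\begin{equation}
 \kappa\ge0.0359\cdot0.122+0.0169\cdot0.349+0.0077\cdot0.516+0.0059\cdot0.631-10^{-4}>0.017 .
\end{equation}
Together with Eqs.~\eqref{eq:eta} and \eqref{eq:epsnum}, this gives our main result,
\begin{equation}\label{eq:main}
 |\eta_B|>5.7\times10^{-8}\,\frac{|M^\nu_{\alpha\alpha}|}{\text{eV}}>1.0\times10^{-9}.
\end{equation}
In the unflavoured regime Eq.~\eqref{eq:main} holds for both hierarchies, for all low-energy phases and for any initial $\rho_0$ abundance.
At points N and I it gives $|\eta_B|>1.4\times10^{-9}$ and $2.7\times10^{-9}$, respectively.
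By section~\ref{sec:flav}, these two bounds hold for any rate of $\tau$ decoherence if $\rho_0$ starts from equilibrium.

The observed value is $\eta_B=6.1\times10^{-10}$.
To reproduce it, we rotate the phase of $\lambda_S$ at fixed $|R+\zeta F|$.
This leaves $W$ unchanged and makes $\eta_B$ proportional to ${\rm Im}\,\zeta$, so every smaller value of either sign is attained.
There is also room for corrections to the rates.
Raising $W$ by $50\%$ replaces $E$ by $E^{3/2}$ in Table~\ref{tab}, which still gives $\kappa>0.0105$ and $|\eta_B|>6.4\times10^{-10}$.

It remains to check unification.
As in~\cite{FIR,KZ}, we treat the scalar masses as independent inputs.
We let $S_8$, $\Sigma_3$, $\Sigma_8$ and $S_{(3,3)}$ lie below $M_{\rm GUT}$, and define $L=\ln(M_{\rm GUT}/M_Z)$ and $t_X=\ln(M_{\rm GUT}/M_X)$.
We use $\alpha_{1,2,3}^{-1}(M_Z)=59.02,\ 29.58,\ 8.47$, the one-loop coefficients of~\cite{FIR}, and $(b_1,b_2,b_3)=(0,0,\frac12)$ for $\Sigma_8$.
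The conditions $\alpha_1=\alpha_3$ and $\alpha_1=\alpha_2$ at $M_{\rm GUT}$ read
\begin{align}
 317.6&=\tfrac{111}{10}L+2\ln2-\tfrac65t_{S_8}-\tfrac12t_{\Sigma_8}-\tfrac3{10}t_{S_{(3,3)}},\\
 185.0&=\tfrac{109}{15}L-\tfrac43\ln\frac{5M_0}{4M_3}-\tfrac8{15}t_{S_8}-\tfrac13t_{\Sigma_3}-\tfrac95t_{S_{(3,3)}}.
\end{align}
For $M_{\rm GUT}=10^{16}$~GeV and $M_S=10^4$~GeV they become
\begin{equation}\label{eq:unif}
 \tfrac12t_{\Sigma_8}+\tfrac3{10}t_{S_{(3,3)}}=9.45,\qquad
 \tfrac13t_{\Sigma_3}+\tfrac95t_{S_{(3,3)}}=35.2-\tfrac43\ln\frac{5M_0}{4M_3}.
\end{equation}
For $10^3~\text{GeV}\le M_3\le10^8$~GeV and $M_0$ as in Eq.~\eqref{eq:family}, the last right-hand side lies between 2.7 and 21.7.
Values up to 9.9 are reached by lowering $\Sigma_3$ alone, down to $1.3$~TeV.
Larger values need in addition $t_{S_{(3,3)}}\le6.6$.
The mass of $S_{(3,3)}$ then stays above both $3M_0$ and the proton decay bound of $10^{12}$~GeV~\cite{FIR}.
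Eqs.~\eqref{eq:unif} are thus solved over the whole range.

A representative solution, with the one-loop values $R=1$ and $F\simeq40$, is
\begin{equation}
\begin{gathered}
 M_3=1.5~\text{TeV},\quad M_0=4\times10^{12}~\text{GeV},\quad M_8=10^{13}~\text{GeV},\quad M_S=10^4~\text{GeV},\\
 M_{\Sigma_3}=1.7\times10^8~\text{GeV},\quad M_{\Sigma_8}=6\times10^7~\text{GeV},\quad M_{S_{(3,3)}}=M_{\rm GUT},\\
 \sin\theta=0.15,\quad|\lambda_S|=0.35,\quad|\epsilon|=3.4\times10^{-5},\quad\alpha_{\rm GUT}^{-1}=30.4 ,
\end{gathered}
\end{equation}
where $\lambda_S$ and $\epsilon$ refer to points N and I with ${\rm Re}\,\zeta=0$.
Rescaling the estimate of~\cite{FIR} by $M_{\rm GUT}^4/\alpha_{\rm GUT}^2$ gives $\tau(p\to e^+\pi^0)\simeq3\times10^{35}$~years, above the limit of $2.4\times10^{34}$~years~\cite{SK}.
This $M_{\rm GUT}$ exceeds the maximum quoted in~\cite{FIR} because $\Sigma_8$ was kept at the unification scale there.

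Finally, Eq.~\eqref{eq:triplet} predicts the flavour fractions $B_\beta=|h_{\beta3}|^2/h_3^\dagger h_3$ in triplet decays:
\begin{equation}
\begin{aligned}
 \text{NH}:&\quad B_\tau=0,\quad B_e/B_\mu=|U_{\mu1}/U_{e1}|^2=0.14\text{--}0.34,\\
 \text{IH}:&\quad B_e=0,\quad B_\mu/B_\tau=\cot^2\theta_{23}.
\end{aligned}
\end{equation}
The zero need not be exact.
A small $B_\alpha$ damps $\Delta_\alpha$ by roughly $\exp(-2.5\,B_\alpha\tilde m_3/m_*)$, with $m_*\simeq1.1$~meV at this epoch (Appendix~\ref{app:chem}).
The surplus in Eq.~\eqref{eq:main} therefore tolerates about $B_\tau\lesssim2\%$ at point N and $B_e\lesssim1\%$ at point I.

\section{Summary and conclusions}\label{sec:sum}

We have shown that the coloured seesaw of Adjoint $SU(5)$ provides its own source of $CP$ violation for LG.
It gives the singlet $\rho_0$ the two-loop asymmetry~\eqref{eq:eps}, whose loop function is fixed by the $SU(5)$ mass ratio $M_8/M_0=5/2$.
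After including the washout by both octets, we obtained the analytic lower bound~\eqref{eq:main} on the attainable BAU.
It exceeds the observed value for both hierarchies, with $M_{\rho_3}$ anywhere from about $1$~TeV to $10^8$~GeV.
The requirement $M_{\rho_3}\gtrsim10^{11}$~GeV of~\cite{BFP,KZ} therefore applies only when the triplet itself generates the asymmetry.

The result holds within leading-order Boltzmann equations and one-loop unification, for renormalization factors in the range~\eqref{eq:range}.
The temperature of LG is not lowered, since the Universe must reach $T\sim M_{\rho_0}\gtrsim10^{12}$~GeV.
The small values of $M_3/M_0$ and $h_3/h_0$ are tuned, as they are whenever the triplet of this theory is light.
LG adds the approximate flavour zero~\eqref{eq:zero}.

This zero makes the scenario testable.
A triplet found at a collider would be compatible with the origin of the BAU in Adjoint $SU(5)$.
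The mechanism then requires it to avoid one lepton flavour almost completely, and to share its decays between the other two in a ratio set by the PMNS matrix.

\appendix

\section{Couplings of the adjoint fermions}\label{app:couplings}

The Yukawa interactions are
$c_\alpha\bar5_{\alpha j}24^j_{\ k}5_H^k+p_\alpha\bar5_{\alpha j}24^k_{\ l}(45_H)^{jl}_k$~\cite{FP}.
Let $b,c$ be colour indices, $r,s,t$ weak indices, and ${\rm Tr}\,T^AT^B=\delta^{AB}/2$.
The Majorana components of the adjoint are
\begin{equation}
 {\bf24}\supset\rho_8^AT^A+\tfrac12\rho_3^I\sigma^I+\frac{\rho_0}{\sqrt{60}}\,{\rm diag}(-2,-2,-2,3,3).
\end{equation}
The tensor $45^{ij}_k$ is antisymmetric in $i,j$ and traceless. With the norm $\frac12\sum|45^{ij}_k|^2$, its canonically normalized doublets are embedded as
\begin{equation}
 45^{br}_c=\sqrt2\,(T^A)^b_{\ c}\,S_8^{Ar}+\frac{\delta^b_cH_2^r}{\sqrt{12}},\qquad
 45^{rs}_t=-\frac{3}{\sqrt{12}}\left(\delta^r_tH_2^s-\delta^s_tH_2^r\right).
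\end{equation}
The doublet $H_1$ in ${\bf5}_H$ contains $H\cos\theta$, and $H_2$ contains $H\sin\theta$.
Setting $j=r$ in the Yukawa terms, we read off
\begin{equation}
 h_0=\frac{\sqrt{15}}{10}\,c\cos\theta+\frac{\sqrt5}{4}\,p\sin\theta,\quad
 h_3=\frac12\,c\cos\theta-\frac{\sqrt3}{4}\,p\sin\theta,\quad
 h_8=-\frac p{\sqrt2}.
\end{equation}
Thus $h_0-\sqrt{3/5}\,h_3=(2/\sqrt5)\,p\sin\theta$, which is Eq.~\eqref{eq:h8}.
The vectors $h_0$ and $h_3$ can be chosen independently.
The numerical factors differ from those of~\cite{KZ} because of the normalization of the fields.

For the quartic coupling, consider $X^k_{\ i}=(45^{ij}_k)^*\,5_H^j$, which transforms as an adjoint.
The invariant ${\rm Tr}X^2$ contains $(S_8^{A\dagger}H_1)^2$.
It is not Hermitian, so it enters the potential with an arbitrary complex coefficient.
Hence $\lambda_S$ is a free complex parameter, and it is not suppressed by $\sin\theta$.

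\section{Chemical equilibrium during triplet washout}\label{app:chem}

We take all Standard Model Yukawa interactions and the sphalerons to be in equilibrium, as is appropriate for a TeV triplet.
Let $\mu_\beta$, $\mu_q$ and $\mu_H$ be the chemical potentials of the lepton, quark and Higgs doublets, and let $\mu=\sum_\beta\mu_\beta$.
Sphalerons impose $9\mu_q+\mu=0$.
Hypercharge neutrality imposes $6\mu_q-2\mu+14\mu_H=0$.
Triplet decays impose $\mu_\beta=-\mu_H$ for $\beta\ne\alpha$.
In suitable units the solution is $\mu_H=4$, $\mu=21$ and $\mu_\alpha=29$. Then
\begin{equation}
 B=12\mu_q=-28,\qquad L=3\mu-3\mu_H=51,\qquad\Delta_\alpha=\tfrac13B-(3\mu_\alpha-\mu_H)=-\tfrac{277}{3},
\end{equation}
so that $(B-L)/\Delta_\alpha=237/277$.
For heavier triplets this ratio of order one depends mildly on the content of the plasma.
For instance, with $S_8$ in equilibrium the coefficient 14 becomes 30, and the ratio rises to $183/175$.

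If $h_{\alpha3}$ is small but nonzero, inverse decays of the three triplet components damp $\Delta_\alpha$ with exponent $\frac{9\pi}{8}B_\alpha\tilde m_3/m_*$~\cite{BCM}, multiplied by $-2(\mu_\alpha+\mu_H)/\Delta_\alpha=198/277$.
This gives the coefficient $2.5$ used in section~\ref{sec:num}.

\end{document}
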